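\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\sg}{\sigma}
\newcommand{\bmta}{{\bm\theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\mathrm{supp}}

\title[A Short Proof of the Low SNR Likelihood Expansion]{A Short Proof of the Low SNR Likelihood Expansion for Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Katsevich and Bandeira that links the likelihood of a Gaussian mixture to moment matching at low signal-to-noise ratio. The theorem says that once the first $m-1$ moments are correct, the leading variable term of the negative population log likelihood is a multiple of the squared error in the $m$th moment. We trap the log likelihood between two explicit Gaussian integrals that have the same leading term. The only tools are Taylor's theorem, convexity, and the Gaussian moment generating function. The resulting error bound is independent of the dimension and improves on the original by a factor of $(m+1)!^2$. The same argument also gives the expansion to all orders when no moments are assumed to match.
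\end{abstract}

\maketitle

\section{Introduction}

In applications such as cryo-electron microscopy, data are modeled by a Gaussian mixture whose centers are close together compared with the noise level $\sg$. Two standard ways to estimate the centers are to maximize the likelihood and to match moments. Katsevich and Bandeira~\cite{KB} showed that the two are closely tied when the signal-to-noise ratio (SNR) is low. By their main theorem, if a candidate distribution of centers has the correct first $m-1$ moment tensors, then its negative population log likelihood is
\[
\mathrm{const.}+\frac{\sg^{-2m}}{2(m!)}\|T_m-T_m^*\|^2+\mathcal O(\sg^{-2m-2}),
\]
with an explicit error bound valid for every $\sg>0$. Here $T_m$ and $T_m^*$ are the candidate and true $m$th moment tensors.

The proof in~\cite{KB} first derives an expansion to all orders. It introduces an auxiliary imaginary Gaussian, expands the logarithm in cumulants, evaluates their expectations through complex Gaussian moments, and isolates the relevant terms with generating function identities. An expansion for orbit recovery was obtained in parallel by Fan, Sun, Wang and Wu~\cite{FSWW}, and the later analysis of cryo-EM in~\cite{FLSWX} takes its expansion from~\cite{KB}. Recent work uses expansions of the likelihood ratio to study efficiency and sample complexity at low SNR~\cite{BBEa,BBEb}.

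Weaker forms of the theorem were known earlier. Bandeira, Rigollet and Weed~\cite{BRW}, extending an approach of Cai and Low~\cite{CL}, bounded the Kullback--Leibler (KL) divergence in orbit recovery above and below by series of squared moment differences, with different constants on the two sides. Related results for the $\chi^2$ divergence appear in~\cite{APS,WY}. Chen and Niles-Weed~\cite[Theorem 2.5]{CNW} found the exact leading term of the KL divergence for general sub-Gaussian mixing distributions, in the form of a limit as $\sg\to\infty$.

In this paper we prove the theorem of~\cite{KB} directly, with a stronger error bound. We write the KL divergence as an average of $\chi^2$-type integrals, which leaves a mixture density in the denominator as the only obstacle. We bound its reciprocal below by a tangent line and above by Jensen's inequality. Both bounds can be integrated in closed form, and they agree to the required order. No cumulants, Hermite polynomials or derivatives in $1/\sg$ are needed.

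The separate ingredients are standard. The integral formula for the KL divergence is classical; see~\cite{NS}. Computing a second moment with two copies of the mixing variable is Ingster's method~\cite{IS}. The closest precedent for our argument is the upper bound in~\cite{BRW}, which combines that computation with Jensen's inequality in the denominator, as do~\cite{WY,CNW}. Those papers apply Jensen's inequality to the exponential, after centering. What we add is to apply it to the reciprocal and pair it with the tangent line, so that one calculation gives both bounds with the exact constant.

\subsection*{Paper Organization}
Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:proof} contains the entire proof of the main theorem. Section~\ref{sec:all}, which is not needed for that proof, extends the argument to the expansion to all orders.

\subsection*{Notation}
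Throughout, $Z\sim\mathcal N(0,I)$ is a vector in $\R^d$ with density $g$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ denote the entrywise inner product and norm of vectors or tensors, so that $\la a^{\otimes k},b^{\otimes k}\ra=\la a,b\ra^k$. For probability measures $\rho$ and $\rho_*$, we write
\[
T_k=\int a^{\otimes k}\rho(da),\qquad T_k^*=\int a^{\otimes k}\rho_*(da),
\]
and $T_{1:k}=(T_1,\dots,T_k)$. References to numbered results in~\cite{KB} follow the arXiv version of June 2020.

\section{Model Description and Main Theorem}\label{sec:main}

Fix $\sg>0$ and compactly supported probability measures $\rho,\rho_*$ on $\R^d$. Let $\bmta\sim\rho$, $\bmta_*\sim\rho_*$ and $Z$ be independent, and let $q_\rho$ be the density of $\sg Z+\bmta$. When the data come from $q_{\rho_*}$, the population log likelihood of $\rho$, normalized as in~\cite{KB}, is
\[
L(\rho;\rho_*)=\E_{Z,\bmta_*}\log\E_{\bmta}\exp\left(-\frac{\|\sg Z+\bmta_*-\bmta\|^2}{2\sg^2}\right).
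\]
This is finite, because the logarithm grows at most quadratically in $Z$. It differs from $\int q_{\rho_*}\log q_\rho$ by a constant, so
\begin{equation}\label{eq:D}
D:=L(\rho_*;\rho_*)-L(\rho;\rho_*)=D_{\mathrm{KL}}(q_{\rho_*}\|q_\rho).
\end{equation}
The size of the signal is measured by
\[
\delta=\max\{\|a-b\|\mid a\in\supp(\rho),\ b\in\supp(\rho_*)\}.
\]

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $m\geq1$, and suppose that $T_k=T_k^*$ for $1\leq k<m$. Then for every $\sg>0$,
\[
-L(\rho;\rho_*)=-L(\rho_*;\rho_*)+\frac{\sg^{-2m}}{2(m!)}\|T_m-T_m^*\|^2+\epsilon_m,
\]
where
\begin{equation}\label{eq:error}
|\epsilon_m|\leq\frac{1}{(m+1)!}\left(\frac{11\,\delta}{\sg}\right)^{2m+2}.
\end{equation}
\end{thm}

\noindent\textbf{Discussion.}
Theorem 2.1 of~\cite{KB} asserts this expansion, with an additive constant that does not depend on $\rho$, and with the bound
\begin{equation}\label{eq:KBerror}
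|\epsilon_m|\leq(m+1)!\left(\frac{C\delta}{\sg}\right)^{2m+2}\left(1\vee\frac{\delta}{\sg}\right)^{2m+2}
\end{equation}
for a constant $C$ depending on $d$. Theorem~\ref{thm:main} has the same hypotheses, and \eqref{eq:error} implies \eqref{eq:KBerror} with $C=11$ in every dimension. Remark~\ref{rem:sharp} shows that \eqref{eq:error} is optimal apart from the value of the constant $11$.

We also recover the expansion from which~\cite{KB} deduces the theorem. Its statement uses the following spaces from that paper.

\begin{defn}
The \textbf{total moment order} of a product of moment tensors, or of their entries, is the sum of the orders of the tensors involved. Let $V_k[T_{1:i},T^*_{1:j}]$ be the span of the outer products of the listed tensors that have total moment order $k$. Let $R_k[T_{1:i},T^*_{1:j}]$ be the span of the products of their entries that have total moment order $k$.
\end{defn}

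\begin{thm}\label{thm:all}
There are expressions $Q_k\in V_k[T_{1:k-1},T^*_{1:k-1}]$ and $r_k\in R_{2k}[T_{1:k-1},T^*_{1:k}]$, with universal coefficients, such that for all $\rho,\rho_*$, all $m\geq1$ and all $\sg>0$,
\[
-L(\rho;\rho_*)=-L(\rho_*;\rho_*)+\sum_{k=1}^m\left(\frac{\|T_k-T_k^*\|^2}{2(k!)}+\la T_k,Q_k\ra+r_k\right)\sg^{-2k}+\epsilon_m,
\]
where $|\epsilon_m|\leq(m+1)!\,(36\,\delta/\sg)^{2m+2}$. Moreover, $Q_1=0$, $r_1=0$, and $Q_k$ vanishes when $T_{1:k-1}=T^*_{1:k-1}$.
\end{thm}

This contains Lemma 2.2 of~\cite{KB}, where the error bound is \eqref{eq:KBerror} and $r_k$ may depend on $T^*_{1:2k}$.

\section{Proof of the Main Theorem}\label{sec:proof}

The divergence $D$ is unchanged if $\rho$ and $\rho_*$ are translated by the same vector, or if they are dilated together with $\sg$. In particular, we may take $\sg=1$.

\subsection{Reduction to Gaussian Integrals}
For $a\in\R^d$ and $s\in[0,1]$, put
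\[
\varphi_a=\frac{g(Z-a)}{g(Z)}=e^{\la a,Z\ra-\|a\|^2/2},\qquad
\rho_s=(1-s)\rho+s\rho_*,\qquad \nu=\rho-\rho_*,
\]
and
\[
p_s=\int\varphi_c\,\rho_s(dc),\qquad h=p_0-p_1=\int\varphi_a\,\nu(da).
\]
These are functions of $Z$, with $p_0=q_\rho(Z)/g(Z)$ and $p_1=q_{\rho_*}(Z)/g(Z)$. Since $\E e^{\la v,Z\ra}=e^{\|v\|^2/2}$, we have for every integer $j$
\begin{equation}\label{eq:gauss}
\E\big[\varphi_{a_1}\cdots\varphi_{a_n}\varphi_c^{\,j}\big]
=\exp\Big(\sum_{i<l}\la a_i,a_l\ra+j\sum_i\la a_i,c\ra+\frac{j(j-1)}2\|c\|^2\Big).
\end{equation}
The right side is bounded on compact sets, which justifies the uses of Fubini's theorem below.

\begin{lemma}\label{lem:sandwich}
We have
\begin{equation}\label{eq:path}
D=\int_0^1(1-s)\,\E\left[\frac{h^2}{p_s}\right]ds
\end{equation}
and
\begin{equation}\label{eq:sandwich}
\int(2-\varphi_c)\,\rho_s(dc)\ \leq\ \frac1{p_s}\ \leq\ \int\varphi_c^{-1}\,\rho_s(dc).
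\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto p_s\log(p_s/p_0)-p_s+p_0$ and its derivative vanish at $s=0$, and its second derivative is $h^2/p_s$. Its value at $s=1$ has expectation $D$. Taylor's formula with integral remainder gives \eqref{eq:path}. In \eqref{eq:sandwich}, the first inequality is $2-p_s\leq1/p_s$, and the second is Jensen's inequality for $t\mapsto1/t$.
\end{proof}

\subsection{Evaluation of the Integrals}
The hypothesis of Theorem~\ref{thm:main} says that $\nu$ annihilates all polynomials of degree less than $m$. Translation preserves this property, and therefore also preserves $T_m-T_m^*=\int a^{\otimes m}\nu(da)$. So we may place the origin at a point of $\supp(\rho_*)$. By the triangle inequality, both supports then lie in the ball of radius $2\delta$ about the origin. Set
\[
H=\frac{\|T_m-T_m^*\|^2}{m!},\qquad x=16\delta^2,\qquad \tau=\frac{e^xx^{m+1}}{(m+1)!}.
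\]
By \eqref{eq:D}, the error to be bounded is $\epsilon_m=D-H/2$.

\begin{lemma}\label{lem:integral}
If $\|c\|\leq2\delta$ and $j\in\{-1,0,1\}$, then $\big|\E[h^2\varphi_c^{\,j}]-H\big|\leq4\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss},
\[
\E[h^2\varphi_c^{\,j}]=\iint e^{u}\,\nu(da)\nu(db),\qquad
u=\la a,b\ra+j\la a,c\ra+j\la b,c\ra+\frac{j(j-1)}2\|c\|^2.
\]
On the supports $|u|\leq x$, and $\nu\otimes\nu$ has total variation at most $4$. Replacing $e^u$ by $\sum_{k=0}^m u^k/k!$ thus changes the integral by at most $4\tau$.

A monomial integrates to zero unless it has degree at least $m$ in $a$ and at least $m$ in $b$. Since $u$ is affine in each of $a$ and $b$, there are no such monomials in $u^k$ for $k<m$, and those in $u^m$ add up to $\la a,b\ra^m$. What remains is
\[
\frac1{m!}\iint\la a^{\otimes m},b^{\otimes m}\ra\,\nu(da)\nu(db)=H.\qedhere
\]
\end{proof}

\subsection{The Error Bound}
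\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply \eqref{eq:sandwich} by $h^2$, take expectations, and apply Lemma~\ref{lem:integral}. This gives
\[
H-12\tau\leq\E[h^2/p_s]\leq H+4\tau\qquad\text{for all }s\in[0,1].
\]
By \eqref{eq:path}, $|\epsilon_m|\leq6\tau$. If $x\leq m+1$, it follows that
\begin{equation}\label{eq:final}
|\epsilon_m|\leq\frac{6\,(ex)^{m+1}}{(m+1)!}.
\end{equation}

If $x>m+1$, crude bounds suffice. Joint convexity of the KL divergence gives
\begin{equation}\label{eq:crude}
0\leq D\leq\tfrac12\E\|\bmta-\bmta_*\|^2\leq\delta^2/2,
\end{equation}
so $D\leq x$. Also $\|T_m-T_m^*\|\leq2(2\delta)^m$, so $0\leq H/2\leq x^m/m!$. The sequence $x^k/k!$ increases up to $k=m+1$, so both $D$ and $H/2$ lie in $[0,x^{m+1}/(m+1)!]$, and \eqref{eq:final} holds again.

Finally, \eqref{eq:final} implies \eqref{eq:error}, since $6\leq(\sqrt6)^{m+1}$ and $16e\sqrt6<11^2$.
\end{proof}

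\begin{remark}\label{rem:sharp}
Let $d=1$, and let $\rho$ and $\rho_*$ be the $\mathrm{Binomial}(m+1,\frac12)$ law conditioned to be even and odd, respectively. Integration against $\nu$ is then $\pm2^{-m}$ times an $(m+1)$st finite difference. Hence the first $m$ moments match, $|T_{m+1}-T_{m+1}^*|=2^{-m}(m+1)!$, and $\delta\leq m+1$. Theorem~\ref{thm:main} at order $m+1$, together with $n!\geq(n/e)^n$, gives
\[
\lim_{\sg\to\infty}\sg^{2m+2}\epsilon_m=\frac{2\,(m+1)!}{4^{m+1}}\geq\frac{2}{(m+1)!}\left(\frac{\delta}{2e}\right)^{2m+2}.
\]
So for no $m$ can the constant $11$ in \eqref{eq:error} be replaced by $1/(2e)$.
\end{remark}

\section{Log Likelihood Expansion to All Orders}\label{sec:all}

We now drop the moment assumption and prove Theorem~\ref{thm:all}. The new step is to replace the tangent line $2-p_s=1+(1-p_s)$ by a longer geometric sum.

\subsection{The Geometric Sum}
Take $\sg=1$, and suppose that both supports lie in the ball of radius $R$ about the origin. Put $M=m+1$, $N=2M$, and now let $x=N^2R^2$. Let $\mu_s$ be the unit mass at the origin minus $\rho_s$, so that $1-p_s=\int\varphi_a\,\mu_s(da)$. For $n\geq2$, define
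\[
\Lambda_n=\nu\otimes\nu\otimes\mu_s^{\otimes(n-2)},\qquad
U_n(a_1,\dots,a_n)=\sum_{i<l}\la a_i,a_l\ra.
\]
Each factor of $\Lambda_n$ has total variation at most $2$ and total mass zero. Thus a monomial integrates to zero unless it involves all of $a_1,\dots,a_n$. In particular, $\Lambda_n$ annihilates polynomials of degree less than $n$.

Since $N$ is even, the upper bound in \eqref{eq:sandwich} gives
\[
0\leq\frac1{p_s}-\sum_{n=2}^{N-1}(1-p_s)^{n-2}=\frac{(1-p_s)^{N-2}}{p_s}\leq(1-p_s)^{N-2}\int\varphi_c^{-1}\rho_s(dc).
\]
Multiplying by $h^2$ and using \eqref{eq:gauss}, we get
\[
0\leq\E\left[\frac{h^2}{p_s}\right]-\sum_{n=2}^{N-1}\int e^{U_n}d\Lambda_n
\leq\iint e^{U_N-\la a_1+\dots+a_N,\,c\ra+\|c\|^2}\,d\Lambda_N\,\rho_s(dc).
\]
Each exponent has degree two in $(a_1,\dots,a_n)$ and is at most $x$ in absolute value. Replace each exponential by its Taylor polynomial of degree $m$. The total cost is at most $\sum_{n=2}^N2^ne^xx^M/M!$. The $k$th Taylor term integrates to zero against $\Lambda_n$ when $2k<n$, so nothing survives on the right side. By \eqref{eq:path},
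\begin{equation}\label{eq:allorders}
\Big|D-\sum_{k=1}^mA_k\Big|\leq\frac{4^Me^xx^M}{M!},\qquad
A_k:=\frac1{k!}\sum_{n=2}^{2k}\int_0^1(1-s)\int U_n^k\,d\Lambda_n\,ds.
\end{equation}

\subsection{The Coefficients}
We show that $A_k$ has the form stated in Theorem~\ref{thm:all}. The term $n=2$ equals $\|T_k-T_k^*\|^2/(2(k!))$, and it is the only term when $k=1$.

For $n\geq3$, expand $U_n^k$ into products of $k$ inner products. Fix one such product, and let $k_i$ be the number of its factors that contain $a_i$. Then $k_i\leq k$ and $\sum_ik_i=2k$. Its integral vanishes unless every $k_i\geq1$. In that case the integral is a sum of products of one entry from each of the tensors
\[
S_i=T_{k_i}-T^*_{k_i}\quad(i=1,2),\qquad S_i=-(1-s)T_{k_i}-sT^*_{k_i}\quad(i\geq3).
\]
If every $k_i<k$, we assign the term to $r_k$. If some $k_i=k$, then the product is $\prod_{l\neq i}\la a_i,a_l\ra^{k_l}$, and its integral is
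\[
\Big\la S_i,\ \bigotimes_{l\neq i}S_l\Big\ra.
\]
The outer product has total moment order $k$ and at least two factors, so it involves only moments of order less than $k$. One of its factors is $S_1$ or $S_2$, so it vanishes when $T_{1:k-1}=T^*_{1:k-1}$. Since $S_i$ is a linear combination of $T_k$ and $T_k^*$, we may assign the $T_k$ part of the term to $\la T_k,Q_k\ra$ and the $T_k^*$ part to $r_k$. Integration in $s$ affects only the numerical coefficients, so $Q_k$ and $r_k$ have the required properties.

\subsection{The Remainder}
Each $A_k$ is homogeneous of degree $2k$ under dilation. Hence \eqref{eq:allorders} shows that, for any choice of origin,
\[
D=\sum_{k=1}^mA_k\sg^{-2k}+\mathcal O(\sg^{-2m-2})\qquad\text{as }\sg\to\infty.
\]
Since $D$ is translation invariant, so is each $A_k$. To bound $\epsilon_m$, we may therefore take $\sg=1$ and $R=2\delta$, which gives $x=16M^2\delta^2$.

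If $x\leq M$, then \eqref{eq:allorders} gives $|\epsilon_m|\leq(4ex)^M/M!$. If $x>M$, we use $D\leq x$ from \eqref{eq:crude} and $|A_k|\leq4^kx^k/k!$ from the definition of $A_k$. As $x^k/k!$ increases up to $k=M$, these give $|\epsilon_m|\leq(1+4+\dots+4^m)\,x^M/M!\leq(4x)^M/M!$. In both cases, $M^M\leq e^MM!$ yields
\[
|\epsilon_m|\leq\frac{(64eM^2\delta^2)^M}{M!}\leq M!\,(64e^3\delta^2)^M\leq(m+1)!\,(36\,\delta)^{2m+2}.
\]
This proves Theorem~\ref{thm:all}.\qed

\begin{thebibliography}{FSWW23}

\bibitem[APS18]{APS}
E.~Abbe, J.~M. Pereira, and A.~Singer.
Estimation in the group action channel.
arXiv:1801.04366, 2018.

\bibitem[BBE26a]{BBEa}
A.~Balanov, T.~Bendory, and D.~Edidin.
The generalized method of moments is (almost) statistically efficient in low-SNR Gaussian latent-variable models.
arXiv:2605.30095, 2026.

\bibitem[BBE26b]{BBEb}
A.~Balanov, T.~Bendory, and D.~Edidin.
Sample complexity of weak-signal latent-variable models.
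arXiv:2610.24770, 2026.

\bibitem[BRW17]{BRW}
A.~S. Bandeira, P.~Rigollet, and J.~Weed.
Optimal rates of estimation for multi-reference alignment.
arXiv:1702.08546, 2017.

\bibitem[CL11]{CL}
T.~T. Cai and M.~G. Low.
Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional.
\emph{Ann. Statist.}, 39(2):1012--1041, 2011.

\bibitem[CNW20]{CNW}
H.-B. Chen and J.~Niles-Weed.
Asymptotics of smoothed Wasserstein distances.
arXiv:2005.00738, 2020.

\bibitem[FLS$^+$21]{FLSWX}
Z.~Fan, R.~R. Lederman, Y.~Sun, T.~Wang, and S.~Xu.
Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM.
arXiv:2107.01305, 2021.

\bibitem[FSWW23]{FSWW}
Z.~Fan, Y.~Sun, T.~Wang, and Y.~Wu.
Likelihood landscape and maximum likelihood estimation for the discrete orbit recovery model.
\emph{Comm. Pure Appl. Math.}, 76, 2023.

\bibitem[IS03]{IS}
Yu.~I. Ingster and I.~A. Suslina.
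\emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
Springer, 2003.

\bibitem[KB20]{KB}
A.~E. Katsevich and A.~S. Bandeira.
Likelihood maximization and moment matching in low SNR Gaussian mixture models.
arXiv:2006.15202, 2020. Published in \emph{Comm. Pure Appl. Math.}, 76, 2023.

\bibitem[NS20]{NS}
T.~Nishiyama and I.~Sason.
On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications.
\emph{Entropy}, 22(5):563, 2020.

\bibitem[WY20]{WY}
Y.~Wu and P.~Yang.
Optimal estimation of Gaussian mixtures via denoised method of moments.
\emph{Ann. Statist.}, 48(4):1981--2007, 2020.

\end{thebibliography}

\end{document}
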